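\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\str}{str}

\begin{document}

\title{Complete Symmergence, Finite Gauge Breaking, and Einstein Gravity for Any Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cutoff $\Lambda$ on loop momenta breaks gauge symmetries. Symmergent gravity repairs this by promoting $\Lambda^2$ to affine curvature. Its published versions act on one gauge-breaking operator, the mass term $\Lambda^2V^2$, and remove it up to Planck-suppressed terms. Here the entire gauge-breaking part of the parity-even one-loop bosonic action is determined, for any renormalizable gauge theory and with its exact dependence on $\Lambda$. It contains finite terms which the existing promotion leaves behind. In the standard model (SM) these give the photon a mass of about $6$ GeV and the gluon a mass of about $16$ GeV. It is then shown that the coefficient of every gauge-breaking operator is an entire function of $\Lambda^2$ with a double zero at the origin. Promoting these functions, in place of their large-$\Lambda$ limits, gives a metric-affine action which {\it (i)} reduces to the full cutoff action in flat spacetime, {\it (ii)} loses its gauge-breaking operators of every dimension, exactly, once the connection is eliminated, and {\it (iii)} yields Einstein gravity with no fermi-bose balance. No gauge-breaking counterterm and no new constant is needed.
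\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If the SM has a physical ultraviolet (UV) cutoff, its loops generate a quartic vacuum energy, a quadratic Higgs mass \cite{veltman}, and masses for all gauge bosons. Demir \cite{demir19} proposed to treat the three together by promoting the cutoff to the curvature of an affine connection. The first two become a gravitational action, in the spirit of Sakharov \cite{sakharov}. The third is reduced to a remainder of order $M_{Pl}^{-2}$. The outcome, symmergent gravity, is general relativity (GR) if a new physics (NP) sector generates the Planck scale and makes the numbers of bosons and fermions equal. Later versions \cite{demir21,demir23,demir24} drop the balance condition and arrive at $R+R^2$ gravity (see also \cite{pulice}). They retain the gauge-breaking remainder.

All these works identify the gauge breaking with the operator $\Lambda^2V_\mu V^\mu$. A momentum cutoff also produces breaking that stays finite as $\Lambda\to\infty$. This has long been known for light-by-light scattering \cite{karplus} and for Yang-Mills theory \cite{bonini,liao}, where it is cancelled by tuned counterterms. Breaking by inverse powers of $\Lambda$ matters as well \cite{chankowski}. Detached regularization \cite{detached,demir23} has no such terms because it defines the $\Lambda$-independent part by dimensional regularization. Whether curvature can undo the breaking caused by an actual cut on loop momenta has thus remained open.

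The present work answers this question at one loop:
\begin{enumerate}
\item The gauge-breaking action is obtained to all orders in fields and derivatives, with closed-form cutoff dependence (Sec.~II).
\item The existing promotion restores gauge invariance if and only if three supertraces vanish. One of them is the coefficient of $\Lambda^2V^2$, so it succeeds only when that term is absent to begin with (Sec.~III A).
\item A promotion of the exact cutoff dependence removes all gauge-breaking operators, for any gauge group and spectrum, with no Planck-suppressed remainder (Secs.~III B and IV A).
\item The resulting gravity is Einstein gravity for any difference $n_b-n_f$ between the boson and fermion numbers (Sec.~IV B).
\end{enumerate}
Consequences are collected in Sec.~V, and Sec.~VI concludes.

The tools are borrowed. They are Schwinger's proper time and Wilson-line point splitting \cite{schwinger}, the heat kernel expansion \cite{heat}, the insertion of a cutoff into the trace \cite{langmann}, and the Einstein frame of Palatini gravity \cite{palatini}. The promotion of a cutoff to curvature is Demir's, and it is a postulate here as it is there. The analysis covers external gauge and scalar fields and the modulus of the fermion determinant. The geometry is classical.

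\section{UV Cutoff, Effective Action and the Full Gauge Breaking}

\subsection{Fast and Slow Modes}

Consider a renormalizable gauge theory in flat Euclidean space. Let $\phi$ be the background scalars and $V_\mu$ the anti-Hermitian background gauge field, with the coupling included. Use the background Feynman gauge, and replace each Dirac operator $\mathcal D$ by $\mathcal D^\dagger\mathcal D$. The fluctuations are then governed by
\begin{equation}
\mathcal H=-D^2+E,\qquad D_\mu=\partial_\mu+V_\mu,\qquad F_{\mu\nu}=[D_\mu,D_\nu].
\end{equation}
The covariant Hermitian matrix $E$ consists of the mass matrix $m^2(\phi)$ and of terms linear in $F$ or $D\phi$. The latter are traceless in spin or mix vectors with scalars, so they drop out of $\str E$ and $\str V^2E$. The supertrace $\str$ gives weight $+1$ to a real bosonic component, $-2$ to a ghost pair and $-1$ to a spinor component. Thus $\str 1=n_b-n_f$.

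As in \cite{demir19}, fast and slow modes are separated at a scale $\Lambda_W\ll\Lambda$. The separation is made in proper time so that it breaks no symmetry. With $s_W=\Lambda_W^{-2}$,
\begin{equation}
\log\frac{\mathcal H}{\Lambda_W^2}+\gamma_E=f(\mathcal H)-\int_{s_W}^\infty\frac{ds}{s}e^{-s\mathcal H},\qquad
f(\mathcal H)=\int_0^{s_W}\frac{ds}{s}\left(1-e^{-s\mathcal H}\right).
\end{equation}
The slow part is gauge invariant and needs no UV cutoff. The fast part, with its loop momentum restricted to $|p|<\Lambda$, gives
\begin{equation}
W=\frac12\,{\rm STr}\left[\theta(\Lambda^2+\partial^2)f(\mathcal H)\right].
\label{W}
\end{equation}

\subsection{Gauge Breaking as a Missing Wilson Line}

The cutoff has the kernel $\rho(z)=\int_{|p|<\Lambda}e^{ipz}d^4p/(2\pi)^4$. With $x'=x+z$, the action (\ref{W}) is the integral of $\frac12\rho(z)\str f(x',x)$ over $x$ and $z$. It is not gauge invariant because the two ends of $f(x',x)$ transform at different points.

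Let $\mathcal P(x',x)$ be the parallel transporter along the segment from $x$ to $x'$. Replacing $f(x',x)$ by $\mathcal P(x,x')f(x',x)$ defines a gauge-invariant action $W_{inv}$. All the breaking therefore lies in
\begin{equation}
B=W-W_{inv}=-\frac12\int_0^{s_W}\frac{ds}{s}\int d^4x\,d^4z\,\rho(z)\str\left[\left(1-\mathcal P(x,x')\right)K_s(x',x)\right],
\label{B}
\end{equation}
where $K_s$ is the kernel of $e^{-s\mathcal H}$. Since $B=0$ at $V=0$, the vacuum energy and the scalar potential belong entirely to $W_{inv}$.

The key property of $B$ is that it vanishes with the volume of the momentum ball. This can be seen without any expansion. Suppose $E\ge-e_0$ with $e_0\geq0$, and let $|V|$ be the largest norm of $n\cdot V$ over unit vectors $n$. Then
\begin{gather}
|\rho(z)|\le\frac{\Lambda^4}{32\pi^2},\qquad \|1-\mathcal P\|\le|z|\int_0^1du\,|V|(x+uz),\nonumber\\
\|K_s\|\le e^{se_0}G_s(z),\qquad G_s(z)=\frac{e^{-z^2/4s}}{(4\pi s)^2}.
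\end{gather}
The second inequality holds because $\mathcal P$ is unitary. The third is the diamagnetic inequality \cite{hsu}. Using $\int d^4z\,|z|G_s\le\sqrt{8s}$ in (\ref{B}) gives
\begin{equation}
|B|\le\frac{\sqrt2\,\mathcal N}{16\pi^2}\,e^{e_0/\Lambda_W^2}\,\frac{\Lambda^4}{\Lambda_W}\int d^4x\,|V|,
\label{bound}
\end{equation}
where $\mathcal N$ is the sum of the absolute weights in $\str$. The bound covers massless gluons as well as arbitrarily heavy NP.

\subsection{Exact Cutoff Dependence}

The expansion in fields and derivatives follows from $K_s=G_s(z)\sum_ns^na_n(x',x)$ \cite{heat}. Expand $\str[(1-\mathcal P)a_n]$ in $z$ and average over the directions of $z$. Odd orders drop out, and order zero is absent because $\mathcal P(x,x)=1$. This defines local operators $O_{n,k}$ of dimension $2n+2k$, masses included:
\begin{equation}
\int d^4x\,\big\langle\str[(1-\mathcal P)a_n]\big\rangle=\sum_{k\ge1}\frac{(z^2)^k}{4^k(k+1)!}\int d^4x\,O_{n,k}.
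\label{Odef}
\end{equation}
In four dimensions, the Laguerre polynomials satisfy
\begin{align}
(-\partial_p^2)^ke^{-sp^2}&=(4s)^kk!\,L_k^{(1)}(sp^2)e^{-sp^2},\nonumber\\
\frac{d}{dr}\left[r^2L_{k-1}^{(2)}(r)e^{-r}\right]&=k\,rL_k^{(1)}(r)e^{-r}.
\end{align}
Parseval's formula then gives
\begin{equation}
\int d^4z\,\rho(z)(z^2)^kG_s(z)=\frac{(4s)^kk!}{16\pi^2}\,\frac{\Lambda^4}{k}\,L_{k-1}^{(2)}(s\Lambda^2)e^{-s\Lambda^2}.
\end{equation}
Inserting this in (\ref{B}) yields $B=\int d^4x\,\mathcal B(\Lambda^2)$, with
\begin{align}
\mathcal B(\Lambda^2)&=-\frac1{32\pi^2}\sum_{n\ge0,\,k\ge1}b_{n,k}(\Lambda^2)\,O_{n,k},\label{series}\\
b_{n,k}(\Lambda^2)&=\frac{\Lambda^4}{k(k+1)}\int_0^{s_W}ds\,s^{n+k-1}L_{k-1}^{(2)}(s\Lambda^2)e^{-s\Lambda^2}.\label{b}
\end{align}
As usual in an effective theory, the sum is kept up to an arbitrary finite dimension, here at least four. Each coefficient is exact in $\Lambda$ and has three properties.
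\begin{enumerate}
\item It is entire in $\Lambda^2$ and has a double zero at the origin:
\begin{equation}
b_{n,k}=\frac{\Lambda^4}{2(n+k)\Lambda_W^{2(n+k)}}+\mathcal O(\Lambda^6).
\label{zero}
\end{equation}
\item For $y=\Lambda^2/\Lambda_W^2\gg1$ it equals a constant times $\Lambda^{4-2n-2k}$, up to terms exponentially small in $y$. This follows by substituting $r=s\Lambda^2$ in (\ref{b}).
\item Its derivative is bounded on $\Lambda^2\ge0$:
\begin{equation}
|b_{n,k}'|\le\kappa_{n,k}\,\Lambda_W^{2(1-n-k)},
\label{kappa}
\end{equation}
with pure numbers $\kappa_{n,k}$. Indeed, $b'_{n,k}$ is continuous, and the same substitution shows that it has a finite limit at infinity.
\end{enumerate}
Cutting the slow loops too would extend the $s$ integral to infinity, which changes $b_{n,k}$ only by exponentially small terms. The large-$\Lambda$ form of $B$ is thus the gauge breaking of the whole one-loop action.

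\subsection{The Operators of Dimension Two and Four}

Write $a_n=\mathcal P(x',x)\tilde a_n$, so that the trace in (\ref{Odef}) is $\str[(\mathcal P(x',x)-1)\tilde a_n]$. Let $v=z\cdot V(x)$ and $v'=z\cdot\partial v$.

For $n=0$ one has $\tilde a_0=1$, and $\mathcal P$ is the ordered exponential of $-\int_0^1du\,z\cdot V(x+uz)$. At even orders through $z^4$, its linear and cubic terms are total derivatives. The quadratic term involves $\int du\,du'(u-u')^2=1/6$. Hence the even part of the trace is
\begin{equation}
\str(\mathcal P-1)\simeq\str\left[\tfrac12v^2+\tfrac1{24}\left(v^4-v'^2\right)\right]+\mathcal O(z^6),
\end{equation}
where $\simeq$ denotes equality under $\int d^4x$.

For $n=1$, take the gauge $z\cdot V(x')=0$, in which $V_\mu(x')=\frac12z_\rho F_{\rho\mu}+\frac13z_\rho z_\lambda D_\lambda F_{\rho\mu}+\cdots$. The heat equation gives $(1+z\cdot\partial_z)\tilde a_1=\partial\cdot V+V^2-E$. Its solution is the covariant expression
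\begin{equation}
\tilde a_1=-E-\tfrac12z\cdot DE+\tfrac16z_\rho D_\mu F_{\rho\mu}+\mathcal O(z^2).
\end{equation}
Multiply it by $\mathcal P-1=-v-\frac12v'+\frac12v^2+\cdots$. The combination $\frac12\str(v'E+v\,z\cdot DE)$ is a total derivative. What remains at order $z^2$ is $\str[-\frac12v^2E-\frac16v\,z_\rho D_\mu F_{\rho\mu}]$.

The angular averages in (\ref{Odef}) now give
\begin{align}
O_{0,1}&=\str V^2,\qquad O_{1,1}=\str\left[-V^2E+\tfrac13V_\mu D_\nu F_{\nu\mu}\right],\nonumber\\
O_{0,2}&=\tfrac16\str\left[2(V^2)^2+V_\mu V_\nu V_\mu V_\nu-2(\partial\cdot V)^2-(\partial_\mu V_\nu)^2\right].
\label{ops}
\end{align}
By (\ref{b}), their coefficients are
\begin{gather}
b_{0,1}=\frac{\Lambda^2}{2}\left(1-e^{-y}\right),\qquad b_{1,1}=\frac12\left[1-(1+y)e^{-y}\right],\nonumber\\
b_{0,2}=\frac16\left[1+(y^2-y-1)e^{-y}\right].
\label{blow}
\end{gather}
For all three, (\ref{kappa}) holds with $\kappa_{n,k}=1$. At large $\Lambda$,
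\begin{equation}
\mathcal B=-\frac{\Lambda^2}{64\pi^2}\str V^2+\mathcal B_0+\mathcal O(\Lambda^{-2}),\qquad
\mathcal B_0=-\frac1{32\pi^2}\left(\tfrac12O_{1,1}+\tfrac16O_{0,2}\right).
\label{B0}
\end{equation}
As a check, take one Dirac fermion of mass $m$ and a constant $V=ieA$. Then
\begin{equation}
\mathcal B=-\frac{e^2}{16\pi^2}(\Lambda^2-m^2)A^2+\frac{e^4}{96\pi^2}(A^2)^2,
\label{qed}
\end{equation}
which agrees with the direct expansion of $-2\int_{|p|<\Lambda}\frac{d^4p}{(2\pi)^4}\log[(p+eA)^2+m^2]$.

\subsection{The Finite Terms Cannot Be Regulated Away}

Smoothing the cutoff does not help. Let $\chi(p^2/\Lambda^2)$ be a smooth non-increasing profile, equal to one near zero and vanishing at large argument. It is an average of sharp cutoffs at $t\Lambda^2$ with the normalized weight $-\chi'(t)dt$. So $b_{n,k}(\Lambda^2)$ is replaced by the average of $b_{n,k}(t\Lambda^2)$. This preserves $\mathcal B_0$, the double zero and the boundedness of $b'_{n,k}$. The construction below therefore applies to such profiles too.

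Nor does it help to put the cutoff in the propagator. Replace the inverse electron propagator by $i\gamma\cdot q(p)+m(p)$, with arbitrary real functions that tend pointwise to $p$ and $m>0$ as $\Lambda\to\infty$. For constant $A$ the potential is $U(A)=-2\int\frac{d^4p}{(2\pi)^4}\log[(q+eA)^2+m(p)^2]$. In four dimensions,
\begin{equation}
(\partial_q^2)^2\log(q^2+m^2)=-\frac{96m^4}{(q^2+m^2)^4},
\end{equation}
which has a fixed sign. Fatou's lemma and $\int d^4p\,m^4/(p^2+m^2)^4=\pi^2/6$ give
\begin{equation}
\liminf_{\Lambda\to\infty}\,(\partial_A^2)^2U(0)\ge\frac{2e^4}{\pi^2}.
\end{equation}
Gauge invariance requires zero. The value in (\ref{qed}) saturates this bound.

\section{Incorporation of Curvature}

\subsection{What Fails: Promoting Only the Powers}

The prescription of \cite{demir19,demir21,demir23,demir24} replaces the positive powers of $\Lambda$ by curvature. This reduces the first term of (\ref{B0}) to order $M_{Pl}^{-2}$. It does not act on $\mathcal B_0$, which contains neither $\Lambda$ nor $M_{Pl}$. If the lower boundary $\Lambda_W$ is itself a momentum cut, as in \cite{demir19}, the finite terms cancel between the two boundaries but return with the slow loops.

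Restoration thus requires $\int\mathcal B_0$ to be gauge invariant. Test this on $V=T\partial\vartheta$ and $\phi=e^{-\vartheta T}\phi_0$, with $T$ a generator, $\phi_0$ constant and $\vartheta$ of compact support. This configuration is a gauge transform of one on which $\mathcal B_0=0$. Yet (\ref{ops}) gives
\begin{equation}
\mathcal B_0\simeq\frac1{384\pi^2}\left[6(\partial\vartheta)^2\str T^2m^2(\phi_0)-\big((\partial\vartheta)^2\big)^2\str T^4+(\partial^2\vartheta)^2\str T^2\right].
\end{equation}
Under $\vartheta(x)\to a\vartheta(\lambda x)$ the three integrals scale as $a^2\lambda^{-2}$, $a^4$ and $a^2$. They must therefore vanish separately:
\begin{equation}
\str T^2=\str T^2m^2(\phi_0)=\str T^4=0\qquad\text{for all }T\text{ and }\phi_0.
\label{sum}
\end{equation}
Conversely, (\ref{ops}) involves only the polarized forms of these three traces, so (\ref{sum}) implies $\mathcal B_0=0$. The conditions (\ref{sum}) are thus necessary and sufficient. The first of them already sets the term $\Lambda^2\str V^2$ to zero.

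The failure is large. The $V^2E$ term gives, keeping the top quark and the $W$ boson,
\begin{equation}
m_\gamma^2=\frac{\alpha}{8\pi}\left(\frac{16}3m_t^2-6M_W^2\right)\approx(6\ {\rm GeV})^2,\qquad
m_g^2=\frac{\alpha_s}{4\pi}m_t^2\approx(16\ {\rm GeV})^2,
\label{masses}
\end{equation}
for $\alpha=1/128$, $\alpha_s=0.108$, $m_t=172.5$ GeV and $M_W=80.4$ GeV. The top contributions do not depend on the gauge fixing. NP that is neutral under the SM changes neither mass.

\subsection{What Works: Promoting the Whole Function}

The source of the failure is visible in (\ref{blow}). Symmergence drives the promoted cutoff to zero, but the constants $1/2$ and $1/6$ are the values of $b_{1,1}$ and $b_{0,2}$ at infinity. At zero, these functions vanish.

\subsubsection{The flat spacetime action}

The invariant part $W_{inv}$ has only two terms that grow as powers of $\Lambda$. They come from $\tilde a_0=1$ and $\tilde a_1(x,x)=-E$:
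\begin{equation}
\frac1{32\pi^2}\int_0^{\Lambda^2}dr\left[r f(r)\str1+\left(1-e^{-rs_W}\right)\str E\right]=c_O\Lambda^4+2M^2(\phi)\Lambda^2+\cdots,
\end{equation}
where
\begin{equation}
c_O=\frac{\str1}{64\pi^2}\left(\log y+\gamma_E-\frac12\right),\qquad M^2(\phi)=\frac{\str m^2(\phi)}{64\pi^2}.
\end{equation}
Continuing to signature $(+,-,-,-)$, the effective Lagrangian is
\begin{equation}
L_{inv}-c_O\Lambda^4-2M^2(\phi)\Lambda^2-\mathcal B(\Lambda^2).
\label{flat}
\end{equation}
Here $L_{inv}$ is the tree-level Lagrangian plus the rest of $W_{inv}$. It is gauge invariant and grows at most logarithmically with $\Lambda$. As in \cite{demir19}, the ratio $y$ is held at its physical value in $L_{inv}$ and $c_O$.

\subsubsection{A curvature for the gauge-breaking sector}

Let $\Gamma$ be a torsion-free connection, independent of the metric, with
\begin{equation}
\mathbb R_{\mu\nu}=\partial_\lambda\Gamma^\lambda_{\mu\nu}-\partial_\nu\Gamma^\lambda_{\mu\lambda}+\Gamma^\rho_{\lambda\rho}\Gamma^\lambda_{\mu\nu}-\Gamma^\lambda_{\rho\nu}\Gamma^\rho_{\mu\lambda},\qquad\mathbb R=g^{\mu\nu}\mathbb R_{\mu\nu}.
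\end{equation}
Its difference $N$ from the Levi-Civita connection splits uniquely as
\begin{equation}
N_{\lambda\mu\nu}=C_{\lambda\mu\nu}+\xi_\lambda g_{\mu\nu}+\zeta_\mu g_{\lambda\nu}+\zeta_\nu g_{\lambda\mu},
\end{equation}
where $C$ is traceless on every pair of indices. Uniqueness holds because the two traces of $N$ are $4\xi+2\zeta$ and $\xi+5\zeta$.

Every term of $\mathbb R-R(g)$ contains only traces of $N$, except for $-N_{\lambda\mu\nu}N^{\mu\lambda\nu}$. That term has no cross terms between $C$ and $\xi,\zeta$. The part of the scalar curvature carried by $C$ is therefore algebraic:
\begin{equation}
X\equiv\tfrac14\left[\mathbb R(\Gamma)-\mathbb R(\Gamma-C)\right]=-\tfrac14C_{\lambda\mu\nu}C^{\mu\lambda\nu}.
\label{X}
\end{equation}

Flat spacetime with a cutoff is a configuration of this geometry. Take $g=\eta$ and $\xi=\zeta=0$, with the nonzero components
\begin{equation}
C^i{}_{jk}=\frac{\Lambda}{\sqrt2}|\epsilon_{ijk}|,\qquad C^i{}_{0j}=C^i{}_{j0}=\frac\Lambda{\sqrt2}\epsilon_{ij3}.
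\label{config}
\end{equation}
This tensor is constant and traceless, so $\mathbb R_{\mu\nu}=-C^\lambda{}_{\rho\nu}C^\rho{}_{\mu\lambda}$. The components are $\mathbb R_{00}=\Lambda^2$, $\mathbb R_{0j}=0$ and $\mathbb R_{ij}=-\Lambda^2\delta_{ij}$. Hence
\begin{equation}
\mathbb R_{\mu\nu}=\Lambda^2\eta_{\mu\nu},\qquad X=\tfrac14\mathbb R=\Lambda^2.
\end{equation}
The first equality is the identification of cutoff and curvature used in \cite{demir19}.

\subsubsection{Complete symmergence}

Let $\eta\to g$ in (\ref{flat}), with Levi-Civita derivatives in $L_{inv}$ and $O_{n,k}$. In the two invariant power terms let $\Lambda^2\to\mathbb R/4$, as in \cite{demir19}. In $\mathcal B$, let the squared radius of the momentum ball become $|X|$. The result is
\begin{align}
S&=S_0-\int d^4x\sqrt{-g}\,\mathcal B(|X|),\label{S}\\
S_0&=\int d^4x\sqrt{-g}\left\{L_{inv}-\frac{M^2(\phi)}2\mathbb R-\frac{c_O}{16}\mathbb R^2\right\}.\label{S0}
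\end{align}
The double zero (\ref{zero}) makes $\mathcal B(|X|)$ twice continuously differentiable at $X=0$. On the configuration (\ref{config}), $S$ reproduces (\ref{flat}) with all its gauge-breaking operators. It contains no constant that is not already in (\ref{flat}).

\section{Restoration of Gauge Invariance and Incorporation of GR}

\subsection{Elimination of the Traceless Connection}

Define the effective Planck mass squared
\begin{equation}
\Omega=M^2(\phi)+\tfrac14c_O\mathbb R.
\end{equation}
Vary $C$ with all other fields fixed. By (\ref{X}), $\delta\mathbb R=4\delta X$, so the equation of motion is algebraic:
\begin{equation}
\left[2\Omega+\partial_X\mathcal B(|X|)\right]\delta X=0,\qquad\delta X=-\tfrac12\,\delta C_{\lambda\mu\nu}C^{\mu\lambda\nu}.
\label{Ceq}
\end{equation}

Suppose $\delta X=0$ for every traceless $\delta C$ symmetric in its last two indices. Since $C$ is itself traceless, this means $C_{\mu\lambda\nu}+C_{\nu\lambda\mu}=0$. Combining this antisymmetry with the symmetry in the last two indices gives
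\begin{equation}
C_{\mu\lambda\nu}=-C_{\nu\lambda\mu}=-C_{\nu\mu\lambda}=C_{\lambda\mu\nu}=C_{\lambda\nu\mu}=-C_{\mu\nu\lambda}=-C_{\mu\lambda\nu}.
\end{equation}
Thus $C=0$ always solves (\ref{Ceq}), and it is the only solution wherever the bracket is nonzero. By (\ref{series}) and (\ref{kappa}), the bracket is positive whenever
\begin{equation}
\sum_{n,k}\kappa_{n,k}\frac{|O_{n,k}|}{\Lambda_W^{2(n+k-1)}}<64\pi^2\,\Omega.
\label{domain}
\end{equation}
This condition is mild. For fields, momenta and charged masses of order $\Lambda_W$, its left side is of order $\Lambda_W^2$ and its right side of order $M_{Pl}^2$.

Finally, (\ref{zero}) and (\ref{X}) imply
\begin{equation}
S-S_0=\mathcal O(C^4).
\end{equation}
So $S$ and $S_0$ agree at $C=0$, together with their variations in every field. The main result follows.
\begin{enumerate}
\item[(a)] For arbitrary off-shell $g$, $V$ and $\phi$, the value $C=0$ solves the equation for $C$. On it, $S$ equals the gauge-invariant action $S_0$ exactly.
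\item[(b)] Every solution of $S_0$ with $\Omega\ne0$ is a solution of $S$. Indeed, (\ref{Ceq}) with $\mathcal B=0$ shows that it has $C=0$.
\item[(c)] Every solution of $S$ that obeys (\ref{domain}) has $C=0$ and is a solution of $S_0$.
\end{enumerate}
The slow loops are gauge invariant as well. All background Ward identities of the parity-even one-loop bosonic action therefore hold exactly. This is true for every $\Lambda_W$ and for every ordering of the covariant derivatives in $O_{n,k}$. Table~\ref{tab} compares the outcome with the earlier one.

The two ingredients play different roles. The vanishing of $b_{n,k}$ at the origin removes the finite and higher-dimension operators. The choice (\ref{X}) ensures that the origin is reached exactly, even when $\Omega$ varies. With the earlier choice $X=\frac14[\mathbb R-R(g)]$, the double zero would still preserve every solution of $S_0$ with constant nonzero $\Omega$.

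\begin{table}[ht]
\caption{The one-loop gauge-breaking operators and what is left of them.\label{tab}}
\begin{tabular}{l|l|l|l}
\hline
Operator & $b_{n,k}$ at large $\Lambda$ & Earlier promotion & This work\\\hline\hline
$V^2$ & $\Lambda^2/2$ & $\mathcal O(M_{Pl}^{-2})$ remainder & $0$\\
$m^2V^2$, $VDF$ & $1/2$ & unchanged & $0$\\
$V^4$, $(\partial V)^2$ & $1/6$ & unchanged & $0$\\
dimension $d>4$ & $\mathcal O(\Lambda^{4-d})$ & not treated & $0$\\\hline
\end{tabular}
\end{table}

\subsection{Einstein Gravity without Fermi-Bose Balance}

What remains is $S_0$, a Palatini action in which gauge fields no longer couple to $\Gamma$. It can be treated exactly by standard methods \cite{palatini}. Assume $M^2>0$ and $\Omega>0$. The connection equation ${}^\Gamma\nabla_\lambda(\sqrt{-g}\,\Omega g^{\mu\nu})=0$ makes $\Gamma$ the Levi-Civita connection of
\begin{equation}
\tilde g_{\mu\nu}=\frac{\Omega}{M_{Pl}^2}\,g_{\mu\nu}.
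\end{equation}
The metric equation is
\begin{equation}
\Omega\,\mathbb R_{\mu\nu}-\tfrac12g_{\mu\nu}\left(M^2\mathbb R+\tfrac18c_O\mathbb R^2\right)=T_{\mu\nu},
\end{equation}
where $T_{\mu\nu}$ is the stress tensor of $L_{inv}$. In its trace $c_O$ cancels, leaving $M^2\mathbb R=-T^\mu_\mu$. Hence $\Omega=M^2-c_OT^\mu_\mu/(4M^2)$ is fixed algebraically by matter, and no new field propagates.

Explicitly, let $L_{inv}=L_{YM}+Z-U(\phi)$, with $Z$ the scalar kinetic term. For $c_O\neq0$ the curvature terms in (\ref{S0}) equal $-\frac12\Omega\mathbb R+(\Omega-M^2)^2/c_O$, with $\Omega$ an auxiliary field. Pass to $\tilde g$ and set $\omega=M_{Pl}^2/\Omega$. The scalar terms become
\begin{equation}
\omega\tilde Z-\omega^2U+\frac{(M_{Pl}^2-\omega M^2)^2}{c_O}.
\end{equation}
This is quadratic in $\omega$. Eliminating $\omega$, for $M^4\ne c_OU$, gives
\begin{equation}
S_0=\int d^4x\sqrt{-\tilde g}\left\{-\frac{M_{Pl}^2}2R(\tilde g)+\tilde L_{YM}+\frac{M_{Pl}^2M^2\tilde Z-M_{Pl}^4U-\frac14c_O\tilde Z^2}{M^4-c_OU}\right\}.
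\label{einstein}
\end{equation}
The formula also holds at $c_O=0$. It is the Einstein-Hilbert action with gauge-invariant matter, for any $n_b-n_f$.

\section{Observational and Experimental Tests}

\subsection{The photon and the gluon are massless}
The masses (\ref{masses}) exclude the earlier promotion of an actual momentum cutoff, unless charged NP is tuned to cancel them. For comparison, the photon mass is bounded by $10^{-18}$ eV \cite{pdg}. Under (\ref{S}) these one-loop masses vanish, whatever the charges and masses of the NP.

\subsection{There is no scalaron}
An imbalance $n_b\neq n_f$ enters (\ref{einstein}) only through Planck-suppressed matter interactions. A detection of the scalar mode of $R+R^2$ gravity would thus separate the versions in \cite{demir21,demir23} from the present one.

\subsection{The gauge-breaking decays are absent}
In \cite{demir19}, heavy NP scalars decay into two gluons or two photons through the gauge-breaking remainder. That operator does not occur in (\ref{einstein}). Any cosmic-ray signal must come from gauge-invariant couplings.

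\subsection{The seesawic bound is unchanged}
The logarithmic corrections are left intact. The bound of \cite{demir19} on the SM-NP coupling therefore stands as it is. NP is still needed to make $M^2$ Planckian, and the cosmological constant problem is not addressed.

\section{Conclusion}

A momentum cutoff breaks gauge invariance through an infinite tower of operators. Promoting only its positive powers leaves finite breaking unless the sum rules (\ref{sum}) hold. The exact coefficients (\ref{b}) all have a double zero at $\Lambda=0$. Promoting them removes the whole tower and leaves Einstein gravity, with no condition on the charges or on $n_b-n_f$.

Three questions are left open. First, external fermions and the phase of the chiral determinant should be included. Second, beyond one loop the gauge-breaking subdiagrams must be handled together with the overall one. Third, the promotion itself still lacks a derivation from an underlying theory.

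\end{document}
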